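\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\End}{\mathcal{E}nd}
\DeclareMathOperator{\Var}{Var}
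\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\ord}{ord}

\title{Isotriviality of smooth families of orders and conic bundles of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Kebekus--Kov\'acs inequalities and Campana's isotriviality for smooth families of orders of general type, that is, of noncommutative projective manifolds finite over their centres. Through Clifford algebras, we obtain the same statements for smooth families of conic bundles and quadric surface bundles with $2K+\Delta$ big, in every dimension. These varieties are uniruled, and their discriminants $\Delta$ need not be equisingular in the family.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a smooth complex quasi-projective variety, and let $f:X\to V$ be a smooth projective family that factors as
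\[X\xrightarrow{\ \pi\ }B\xrightarrow{\ g\ }V.\]
We assume that $g$ is projective with connected fibers and that $\pi$ is a flat family of conics or quadric surfaces. Thus $X\subset\PP(\cV)$ is cut out by a line-bundle-valued quadratic form on a vector bundle $\cV$ of rank $3$ or $4$. Since $\pi$ is flat, $g$ is smooth. We write $\Delta\subset B$ for the discriminant, and impose no condition on its singularities. As usual, $\Var(f)$ is Viehweg's birational variation and $\bar\kappa(V)$ is the log Kodaira dimension.

\begin{theorem}\label{T:conic}
Assume that $2K_{B_v}+\Delta_v$ is big for general $v\in V$. Then:
\begin{enumerate}
\item if $\bar\kappa(V)\ge 0$, then $\Var(f)\le\bar\kappa(V)$;
\item if $\bar\kappa(V)=-\infty$, then $\Var(f)<\dim V$;
\item if $V$ is special in the sense of Campana, then $\Var(f)=0$.
\end{enumerate}
In particular, the base of a family of maximal variation is of log general type.
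\end{theorem}

For canonically polarized fibers, (1) and (2) were conjectured by Kebekus and Kov\'acs \cite{KK08}, and (3) by Campana \cite{Cam11}. Taji \cite{Taj16} proved them, building on work of Viehweg--Zuo \cite{VZ02}, Jabbusch--Kebekus \cite{JK11} and Campana--P\u aun \cite{CP15}. Popa and Schnell \cite{PS17} treated families of maximal variation whose fibers have good minimal models. Wei and Wu \cite{WW} proved (1)--(3) for log smooth families of log general type, and Taji \cite{Taj23} for smooth families with good minimal models. There are also versions of Viehweg hyperbolicity for Whitney equisingular families \cite{Par22} and over stacks \cite{CMZ26}.

These results start from log pluricanonical forms on the fibers. The fibers in Theorem \ref{T:conic} are uniruled, and may be rationally connected. The divisor $2K+\Delta$, familiar from the rationality problem for conic bundles \cite{Sho84}, takes the place of the canonical divisor.

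One cannot simply apply \cite{WW} to the pair $(B,\frac12\Delta)$. For example, consider the conic bundles over $\PP^2$ given by symmetric $3\times3$ matrices of forms of degree $d\ge3$. Along a divisor in the parameter space the matrix has rank one at some point. There $\Delta_v$ acquires a node, while $X_v$ remains smooth. The theorem says that the base is of log general type, in the case of maximal variation, even when such divisors are kept in $V$. Example \ref{Ex} shows that these degenerations matter.

The even Clifford algebra does remain smooth, so we prove a theorem about families of algebras.

\begin{definition}\label{D:order}
A \emph{smooth family of orders} over $V$ consists of a flat projective morphism $g:B\to V$ with normal connected fibers of dimension $n$, and a coherent sheaf of $\cO_B$-algebras $\cA$, flat over $V$, such that:
\begin{enumerate}
\item for each closed point $v$, the sheaf $\cA_v$ is a maximal Cohen--Macaulay $\cO_{B_v}$-module, and its generic stalk is central simple over $\C(B_v)$;
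\item the stalks of $\cA_v$ at closed points have global dimension $n$;
\item $K_B+\Gamma$ is $\Q$-Cartier, where $\Gamma=\sum(1-1/e_D)D$ is the ramification divisor of $\cA$ (see \S\ref{S:canonical}).
\end{enumerate}
The family is \emph{of general type} if $K_{B_v}+\Gamma_v$ is big for general $v$.

The \emph{variation} $\Var(\cA)$ is the least transcendence degree over $\C$ of an algebraically closed subfield of $\overline{\C(V)}$ over which the function field of the geometric generic fiber, together with its central simple algebra, is defined.
\end{definition}

The divisor $K_B+\Gamma$ is the canonical divisor used in the minimal model program for orders \cite{CI05}. The centres $B_v$ may be singular, and their singularities may jump.

\begin{theorem}\label{T:orders}
Statements \textup{(1)--(3)} of Theorem \ref{T:conic} hold for every smooth family of orders of general type, with $\Var(\cA)$ in place of $\Var(f)$.
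\end{theorem}

For $\cA=\cO_B$ this is the theorem of Wei and Wu on smooth families of varieties of general type.

Both theorems come from a statement about the moduli map. The pair $(B,\Gamma)$ is klt (Corollary \ref{C:klt}), so its general fiber has a canonical model \cite{BCHM}. This defines a rational map from $V$ to a projective coarse moduli space $\mathfrak M$ of stable pairs \cite{KP17}. We may replace $V$ by a smooth projective birational modification, since this changes neither $\bar\kappa(V)$ nor specialness. We can then choose a smooth projective compactification $Y$ of $V$, with $S=Y\setminus V$ a simple normal crossing divisor, on which the moduli map factors as
\[Y\xrightarrow{\ \mu\ }W\longrightarrow\mathfrak M.\]
Here $W$ is smooth and projective, $\mu$ is surjective with connected fibers, and the second map is generically finite onto its image.

\begin{theorem}\label{T:fibration}
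The fibration $\mu:(Y,S)\to W$ is of general type in the sense of Campana. If $V$ is special, the canonical models of the general pairs $(B_v,\Gamma_v)$ are therefore all isomorphic.
\end{theorem}

Following \cite{JK11,WW}, let $\cB\subset\Omega_Y(\log S)$ be the saturation of the image of $\mu^*\Omega_W$. We write $\Sym^{[a]}$ for the reflexive symmetric power, and fix an ample line bundle $H$ on $W$. Our main technical result is the existence of a refined Viehweg--Zuo sheaf.

\begin{theorem}\label{T:VZ}
If $\dim W>0$, there is an inclusion $\mu^*H^b\subset\Sym^{[a]}\cB$ for some $a,b>0$.
\end{theorem}

As in \cite{VZ02}, we take a root $\sigma$ of a pluricanonical section on a covering $Z$, and apply the Higgs field of $Z\to V$ repeatedly. The difficulty is to show that no poles appear over $V$ where $Z\to V$ degenerates. The usual argument pulls back differential forms from a smooth family, which we do not have here. Instead we use the fundamental class in the Hochschild homology of $\cA$ to lift $\sigma$ to the $n$-th exterior power of the cotangent complex of $Z/V$. On these exterior powers, the Kodaira--Spencer map has no poles.

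\begin{remark}
We treat only the general type case. We prove nothing when $2K+\Delta$ has smaller Iitaka dimension, or for families whose fibers are merely birational to conic bundles.
\end{remark}

\subsection*{Structure of the paper}
Section \ref{S:orders} collects facts about orders and deduces the other theorems from Theorem \ref{T:VZ}. Section \ref{S:Higgs} contains the argument with Hochschild homology. Section \ref{S:geom} constructs the covering, and Section \ref{S:VZ} proves Theorem \ref{T:VZ}.

\section{Orders and their variation}\label{S:orders}

\subsection{The canonical bimodule}\label{S:canonical}
Projectivity of $g$ is not used in this subsection or in \S\S\ref{S:class}--\ref{S:roots}.

Let $(B,\cA)$ be as in Definition \ref{D:order}. Then $B$ is normal, and $\cA$ is maximal Cohen--Macaulay and Azumaya at the generic point of every fiber. Every simple $\cA_v$-module has projective dimension $n$: at most $n$ by (2), and at least $n$ by the depth lemma. Its projective dimension over $\cA$ is therefore $\dim B$. So $\cA$ and $\cA_v$ are homologically homogeneous. We use the following facts, which apply to both; see \cite[\S2]{SVdB08} and \cite[\S39]{Rei75}.
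\begin{enumerate}
\item[(O1)] At the generic point of a prime divisor $D=(x=0)$, the order $\cA$ is hereditary. \'Etale locally it is Morita equivalent to the skew group algebra $\cO_B[z]\rtimes\mu_e$, where $z^e=x$. We set $e_D=e$.
\item[(O2)] The bimodule $\omega_\cA=\mathcal Hom(\cA,\omega_B)$ is invertible. Over an affine open set, $\cA^e=\cA\otimes_\C\cA^{\rm op}$ has finite global dimension, and
\[\RHom_{\cA^e}(\cA,\cA^e)\simeq\omega_\cA^{-1}[-\dim B].\]
\end{enumerate}

Set $\cM=\omega_\cA^{-1}\otimes g^*\omega_V$. The reduced trace identifies $\cM$ generically with $\cA\otimes\omega_{B/V}^{-1}$. In the local model of (O1), it is $z^{e-1}\cA\otimes\omega_{B/V}^{-1}$. Hence, for sufficiently divisible $m$,
\begin{equation}\label{E:power}
\cM^m=\cA\otimes\cO_B(-m(K_{B/V}+\Gamma)),
\end{equation}
because both sides are reflexive and they agree in codimension one.

Smooth families of orders are preserved by the birational base changes made in the introduction. They are also preserved by fiber powers $(B^r,\cA^{\boxtimes r})$ over $V$. Indeed, the simple modules on a fiber of the power are tensor products of simple modules, so their projective dimensions add. The relative canonical divisor of the power is the sum of the pullbacks of $K_{B/V}+\Gamma$, as one checks in codimension one.

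\subsection{Clifford algebras}
Let $X\to B\to V$ be as in Theorem \ref{T:conic}, and let $\cC_0$ be the even Clifford algebra of the quadratic form $q$.

\begin{lemma}\label{L:Clifford}
If $\cV$ has rank $3$, then $(B,\cC_0)$ is a smooth family of orders with $\Gamma=\frac12\Delta$. If $\cV$ has rank $4$ and $\Delta\ne0$, then $(\tilde B,\cC_0)$ is a smooth family of orders with $\Gamma=0$, where $\tilde B\to B$ is the discriminant double cover.
\end{lemma}

\begin{proof}
Fix $v$. By generic smoothness, $q$ is generically nondegenerate on $B_v$. Smoothness of $X_v$ means that $dq(w,w)\neq0$ for every nonzero $w$ in the kernel of $q$ at a point of $B_v$.

At a general point of a component of $\Delta_v$, the derivatives of $q$ along that component vanish on the kernel. The normal derivative is then a quadratic form on the kernel without nontrivial zeros. So the kernel has dimension one and $\Delta_v$ is reduced.

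In rank $3$, the form at such a point is \'etale locally $\langle1,1,x\rangle$, which gives $e_D=2$. In rank $4$, the cover $\tilde B_v$ is normal, connected and Gorenstein, and $\cC_0$ is Azumaya over it where $q$ has corank at most one \cite[\S3.5]{Kuz08}. In both cases $\cC_0$ is locally free over $\cO_B$. It remains to compute the global dimension.

By \cite[Theorem 4.2]{Kuz08}, the category $D^b(B_v,\cC_0)$ embeds fully faithfully in $D^b(X_v)$. Since $X_v$ is smooth, $\Ext^i(T,T')=0$ for $i\gg0$ and any two simple $\cC_0$-modules $T,T'$ on $B_v$. There are finitely many simple modules over each point, so $T$ has finite projective dimension.

Work locally, and let $\cC_1$ be the odd Clifford module. Multiplication followed by projection to $\det\cV$ identifies $\cC_0^\vee$ with $\cC_0$ or $\cC_1$ as a one-sided module. By flatness of $\pi$ there is a vector with $q(w,w)$ invertible, and multiplication by it gives $\cC_1\simeq\cC_0$. Therefore
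\[\Ext^i_{\cC_0}(T,\cC_0)\simeq\Ext^i_{\cO_{B_v}}(T,\cO_{B_v}),\]
which is nonzero exactly for $i=n$. So $T$ has projective dimension $n$.
\end{proof}

In both cases the canonical divisor of the order is the pullback of $K_B+\frac12\Delta$.

\subsection{Deduction of the main theorems from the refined Viehweg--Zuo sheaf}
We use two results about a fibration $\mu:(Y,S)\to W$ with $\dim W>0$.
\begin{enumerate}
\item[(F1)] If $\Sym^{[a]}\cB$ contains an invertible sheaf of Iitaka dimension at least $\dim W$, then $\mu$ is of general type. This combines \cite[Corollary 5.8]{JK11} and \cite[Theorem 5.2]{Taj16}; see \cite[\S2.2]{WW}.
\item[(F2)] If $\mu$ is of general type, then $\kappa(Y,S)=\kappa(Y_w,S_w)+\dim W$ for very general $w$ \cite[Th\'eor\`eme 6.3]{Cam11}.
\end{enumerate}
By definition, $V$ is special if $(Y,S)$ has no fibration of general type with positive-dimensional base. So Theorem \ref{T:fibration} follows from Theorem \ref{T:VZ} and (F1).

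\begin{proof}[Proof of Theorem \ref{T:orders}]
By Theorem \ref{T:fibration} and (F2), the three statements hold with $\dim W$ in place of the variation. We show that $\Var(\cA)\le\dim W$.

Put $k=\overline{\C(W)}\subset k'=\overline{\C(V)}$. The canonical model of the geometric generic fiber is the base change of a pair $(B^c,\Gamma^c)$ over $k$. Let $U=B^c_{\rm reg}\setminus\operatorname{Supp}\Gamma^c$. The map to the canonical model is a birational contraction, so each prime divisor of $U_{k'}$ comes from a prime divisor along which $\cA$ is generically Azumaya.

By purity, the Brauer class of $\cA$ belongs to $\operatorname{Br}(U_{k'})$. It thus comes from $H^2_{\text{\'et}}(U_{k'},\mu_N)=H^2_{\text{\'et}}(U,\mu_N)$ for some $N$. The index of a Brauer class of $k(B^c)$ does not change under the extension $k\subset k'$. Hence the central simple algebra is defined over $k$.
\end{proof}

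\begin{proof}[Proof of Theorem \ref{T:conic}]
A conic is the Severi--Brauer variety of its even Clifford algebra. In rank $3$ we therefore have $\Var(f)\le\Var(\cC_0)$, and Lemma \ref{L:Clifford} applies.

A quadric surface is the Weil restriction of the Severi--Brauer conic of $\cC_0$ along the discriminant extension. Suppose that $\Delta\neq0$, and apply the previous proof to $(\tilde B,\cC_0)$. The canonical model of the geometric generic fiber of $\tilde B$ has a finite automorphism group, so the covering involution is also defined over $k$. Hence $\Var(f)\le\dim W$.

If $\Delta=0$, apply the previous proof to $(B,\cO_B)$. The double cover is \'etale over $U_{k'}$ and the Brauer class on it is unramified. Both are defined over $k$, by the same invariance of \'etale cohomology.
\end{proof}

\begin{example}\label{Ex}
Bigness of $K+\Delta$ is not enough to make the discriminant isotrivial over a special base. We use the bielliptic curves that give positive-dimensional fibers of the Prym map \cite{Nar92}.

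Let $V=C$ be an elliptic curve, $N$ an ample line bundle on $C$, and $p\in H^0(C,N^2)$ a section with simple zeros. For $v\in V$, let $N_v$ and $p_v$ be their translates. Let $B_v\to C$ be the ruled surface with fiber coordinates $z\in H^0(\xi)$ and $u\in H^0(\xi-N-N_v)$. Consider
\[X_v:\quad up\,x^2+2z\,xy+up_v\,y^2+u\,w^2=0.\]

Each $X_v$ is smooth. Over $u=0$, the kernel is the $w$-axis and the derivative in $u$ is nonzero on it. Over $u\ne0$, a singular point would have $w=xy=0$, and would lie over a multiple zero of $p$ or $p_v$.

The divisor $K_{B_v}+\Delta_v=\xi$ is big. But the component $z^2=u^2pp_v$ of $\Delta_v$ is smooth for general $v$, and is a singular stable curve for $v=0$.
\end{example}

\section{Higgs sheaves from Hochschild homology}\label{S:Higgs}

\subsection{The fundamental class}\label{S:class}
Let $C(\cA/V,\cM)$ be the sheafified Hochschild chain complex of $\cA$ over $\cO_V$ with coefficients in $\cM$, and let $\cH_j$ be its homology sheaves on $B$. This complex is functorial in the algebra and the bimodule. Its homology is Morita invariant and commutes with \'etale base change of the centre \cite{Lod98,WG91}.

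Let $B^\circ$ be the open set where $g$ is smooth and $\cA$ is Azumaya. Since we are in characteristic zero, the inclusion of scalars gives a quasi-isomorphism
\[C(\cO_B/V,\omega_{B/V}^{-1})\longrightarrow C(\cA/V,\cM)\]
over $B^\circ$. By the Hochschild--Kostant--Rosenberg theorem,
\[\cH_n|_{B^\circ}=\Omega^n_{B^\circ/V}\otimes\omega_{B^\circ/V}^{-1}=\cO_{B^\circ}.\]
Let $c$ be the section corresponding to $1$. The next lemma is where smoothness of the family is used. Its first step is Van den Bergh's duality \cite{VdB98}.

\begin{lemma}\label{L:class}
The section $c$ extends to a class in $\mathbb H^{-n}(B,C(\cA/V,\cM))$.
\end{lemma}

\begin{proof}
Work over affine open sets, and put $\Lambda=\cA\otimes_{\cO_V}\cA^{\rm op}$. This ring is flat over $V$, and its fibers $\cA_v^e$ have finite global dimension. So $\Lambda$ has finite global dimension, and $\cA$ is a perfect $\Lambda$-module.

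Locally, $\Lambda$ is the quotient of $\cA^e$ by a central regular sequence of length $\dim V$. By (O2) and Rees's lemma, $\RHom_\Lambda(\cA,\Lambda)\simeq\cM[-n]$. Since $\cA$ is flat over $V$, we get
\[C(\cA/V,\cM)\simeq\cM\otimes^{\mathbf L}_\Lambda\cA\simeq\RHom_\Lambda(\cA,\cA)[n].\]
Thus $\cH_j=0$ for $j>n$, and $\cH_n$ is locally isomorphic to the centre $\cO_B$. In particular, the hypercohomology group in the statement is $H^0(B,\cH_n)$. As $B$ is normal, it suffices to extend $c$ in codimension one.

The only codimension-one points outside $B^\circ$ are the generic points of $\Gamma$. The components of $\Gamma$ dominate $V$, and so are generically smooth over $V$. By (O1), we may assume that $\cA=\cO'\rtimes\mu_e$, with $\cO'=\cO_B[z]$ smooth over $V$. The Morita equivalence only multiplies $c$ by a nonzero constant.

In this model $\cM=\omega_{\cO'/V}^{-1}\otimes_{\cO'}\cA$. Generically, the inclusion of scalars factors through the map
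\[C(\cO'/V,\omega_{\cO'/V}^{-1})\longrightarrow C(\cA/V,\cM).\]
So the image of $1\in\Omega^n_{\cO'/V}\otimes\omega_{\cO'/V}^{-1}$ under this map extends $c$.
\end{proof}

\subsection{Roots of pluricanonical sections}\label{S:roots}
Let $L$ be a line bundle on $V$, let $m$ be as in \eqref{E:power}, and let
\[0\ne s\in H^0\bigl(B,\cO_B(m(K_{B/V}+\Gamma))\otimes g^*L^{-m}\bigr).\]
The following construction is a variant of the canonical cover of an order in \cite{SVdB08}.

\begin{lemma}\label{L:cover}
There exist
\begin{enumerate}
\item a smooth variety $Z$ and a projective, surjective, generically finite morphism $\phi:Z\to B$,
\item a rational section $\sigma$ of $\phi^*(\omega_{B/V}\otimes g^*L^{-1})$ with $\sigma^m=s$,
\item a vector bundle $\cE$ on $Z$ and an algebra map $\phi^*\cA\to\End\,\cE$ that is generically an isomorphism,
\end{enumerate}
such that multiplication by $\sigma$ maps $\phi^*(\cM\otimes g^*L)$ into $\End\,\cE$. These data pull back to any smooth projective modification of $Z$.
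\end{lemma}

\begin{proof}
Choose $Z$ so that $\C(Z)$ splits the generic stalk of $\cA$ and contains the required root. Inside the matrix algebra $\cA\otimes\C(Z)=\operatorname{Mat}_N(\C(Z))$, set
\[\cA'=\sum_{i=0}^{m-1}\cO_Z\cdot(\sigma\cM\otimes L)^i,\]
where the term with $i=0$ is $\cO_Z\cdot\cA$. By \eqref{E:power} and the regularity of $s$, we have $(\sigma\cM\otimes L)^m\subset\cA$. So $\cA'$ is a coherent subalgebra. It acts on the torsion-free coherent sheaf $\cE=\cA'\cdot\cO_Z^N$. After blowing up $Z$, the pullback of $\cE$ modulo torsion is locally free.
\end{proof}

Write $h=g\phi$, and let $\LL=[h^*\Omega_V\to\Omega_Z]$ be the cotangent complex of $h$, in degrees $-1$ and $0$. Generically, we regard $\sigma$ as a relative $n$-form on $Z$.

\begin{prop}\label{P:lift}
Over any open subset of $V$ where $h$ is flat and $L$ is trivialized, there is a class $\tilde\sigma\in\mathbb H^0(Z,\wedge^n\LL)$ whose value at the generic point is $\sigma$.
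\end{prop}

\begin{proof}
The algebra map of Lemma \ref{L:cover} and multiplication by $\sigma$ give a morphism
\[\phi^{-1}C(\cA/V,\cM)\longrightarrow C(\End\,\cE/V,\End\,\cE).\]
The inclusion of scalars identifies the target, up to quasi-isomorphism, with $C(\cO_Z/V,\cO_Z)$.

For a flat morphism in characteristic zero, there is an isomorphism
\[C(\cO_Z/V,\cO_Z)\simeq\bigoplus_{p\ge0}(\wedge^p\LL)[p]\]
in the derived category, which induces the Hochschild--Kostant--Rosenberg isomorphism on the smooth locus \cite{BF08}. Let $\tilde\sigma$ be the component with $p=n$ of the image of the class $c$ from Lemma \ref{L:class}.

At the generic point, $c$ comes from $1\in\Omega^n_{B/V}\otimes\omega_{B/V}^{-1}$ by the inclusion of scalars. Our morphism pulls back the form and contracts the coefficient with $\sigma$. So the generic value of $\tilde\sigma$ is $\sigma$.
\end{proof}

As a first consequence we recover a result of Ingalls and Yasuda \cite{IY}, which refines \cite{SVdB08}.

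\begin{cor}\label{C:klt}
The pair $(B,\Gamma)$ is klt.
\end{cor}

\begin{proof}
Regard a small affine open subset of $B$ as a family over a point, and let $s$ generate $\cO_B(m(K_B+\Gamma))$ on it. By Proposition \ref{P:lift}, $\sigma$ is a regular top form on $Z$. Let $w$ be a divisorial valuation centred on this open set, with log discrepancy $a(w)$. Extend it to a valuation $w'$ of $\C(Z)$ with ramification index $e$. Then $e\,a(w)=\ord_{w'}(\sigma)+1>0$.
\end{proof}

\subsection{Absence of poles}\label{S:poles}
Now let $g$ be projective. Choose a reduced divisor $T\subset V$ outside which $h$ is smooth. After blowing up $Z$ over $T$ and deleting a subset of codimension at least two from $V$, we may assume the following: $T$ is smooth, $h$ is flat, $\Pi=(h^*T)_{\rm red}$ has normal crossings, and $(Z,\Pi)\to(V,T)$ is log smooth. We have the logarithmic Higgs bundle
\[E^{p,q}=R^qh_*\Omega^p_{Z/V}(\log\Pi),\qquad\theta:E^{p,q}\to E^{p-1,q+1}\otimes\Omega_V(\log T).\]

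\begin{prop}\label{P:poles}
The form $\sigma$ defines a map $L\to E^{n,0}$. For every $k\ge0$, the iterate $\theta^k(\sigma)$ is a regular section of
\[L^{-1}\otimes E^{n-k,k}\otimes\Sym^k\Omega_V.\]
\end{prop}

\begin{proof}
The statement is local on $V$, so we trivialize $L$. The natural map $\LL\to\Omega_{Z/V}(\log\Pi)$ induces maps
\[\rho:R^qh_*(\wedge^p\LL)\longrightarrow E^{p,q},\]
and $\rho(\tilde\sigma)=\sigma$.

Let $\partial$ be any vector field on $V$, not necessarily tangent to $T$. Contraction with the composite
\[\LL\longrightarrow h^*\Omega_V[1]\xrightarrow{\ \partial\ }\cO_Z[1]\]
defines an operator
\[\kappa_\partial:R^qh_*(\wedge^p\LL)\longrightarrow R^{q+1}h_*(\wedge^{p-1}\LL).\]
Over $V\setminus T$ this is the cup product with the Kodaira--Spencer class of $\partial$. So there $\rho\kappa_\partial=\pm\theta_\partial\rho$.

It follows that $\pm\rho(\kappa_{\partial_1}\cdots\kappa_{\partial_k}\tilde\sigma)$ is a regular section of $E^{n-k,k}$ extending $\theta_{\partial_1}\cdots\theta_{\partial_k}\sigma$. This expression is symmetric in the $\partial_i$, since $\theta\wedge\theta=0$.
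\end{proof}

\section{Geometric construction}\label{S:geom}

From now on we work in the setting of Theorem \ref{T:VZ}.

\subsection{Stable reduction}
By \cite[\S6]{KP17}, there are smooth projective varieties $Y'$ and $Y^\sharp$, a generically finite surjection $\psi:Y'\to Y$, a surjection $\tau:Y'\to Y^\sharp$, and a stable family of maximal variation over $Y^\sharp$. Over the generic point of $Y'$, the pullback of this family is the canonical model of $(B,\Gamma)$.

Let $\cF^\sharp$ be the direct image of its $m$-th relative log pluricanonical sheaf. For sufficiently large and divisible $m$, this sheaf is locally free, it commutes with base change, and $\det\cF^\sharp$ is big \cite[\S7]{KP17}. Fix such an $m$ that also satisfies \eqref{E:power}.

Let $\eta$ be the generic point of $Y$, and choose a nonzero vector
\[\delta\in\det F,\qquad F=H^0\bigl(B_\eta,\cO(m(K_{B_\eta}+\Gamma_\eta))\bigr).\]
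It is a rational section of $\tau^*\det\cF^\sharp$. Let $\lambda'$ be its divisor, and put $\lambda=\psi_*\lambda'/\deg\psi$.

Over the generic point of each prime divisor of $Y$, we have $\lambda'=\psi^*\lambda$. Indeed, after passing to a Galois closure, uniqueness of stable limits shows that $\lambda'$ is Galois invariant there.

Since $\det\cF^\sharp$ is big, $\lambda'-\epsilon\psi^*\mu^*H$ is $\Q$-linearly equivalent to an effective divisor for some rational $\epsilon>0$. We write this as $\lambda'\ge_\Q\epsilon\psi^*\mu^*H$. Pushing forward gives
\begin{equation}\label{E:positive}
\lambda\ge_\Q\epsilon\,\mu^*H.
\end{equation}
Choose $N>0$ with $N\lambda$ integral, and set $L=\cO_Y(N\lambda)$. Its generic stalk is identified with $(\det F)^N$.

\subsection{The fiber product and the covering}
We use Viehweg's fiber product trick. Let $r=mN\dim F$. The natural inclusion $(\det F)^{mN}\subset F^{\otimes r}$ defines a nonzero rational section $s$ of $\omega_{B^r/V}^m\otimes L^{-m}$.

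\begin{lemma}\label{L:log}
Let $D\subset Y$ be a prime divisor with local equation $t$, and let $dy$ be a local generator of $\omega_Y$. In a local frame of $L$, the pluricanonical form $s\otimes(dy/t)^m$ has a pole of order at most $m$ along each divisorial valuation of $\C(B^r)$ lying over the generic point of $D$.
\end{lemma}

\begin{proof}
Under a finite extension of function fields, the quantity $\ord+m$ is multiplied by the ramification index. The form $dy/t$ pulls back to a generator of the log canonical sheaf. So we may check the assertion over $Y'$.

There $s$ is a regular log pluricanonical section on the $r$-th fiber power of the stable family. That fiber power is again stable \cite[Lemma 4.2]{WW23}. Hence it remains log canonical after we add the fiber over the given divisor to its boundary. This gives the bound.
\end{proof}

The vertical prime divisors of $B^r$ are the preimages of prime divisors of $V$, and these preimages are reduced. Lemma \ref{L:log} shows that $s$ is regular along them. Thus $s$ is a regular pluricanonical section of the family of orders $(B^r,\cA^{\boxtimes r})$, twisted by $L^{-m}$. We replace $(B,\cA)$ by this family and $n$ by $rn$, keeping $\mu$ and $\cB$ as they were.

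Apply Lemma \ref{L:cover}, and compactify to a morphism $h:Z\to Y$ of smooth projective varieties. Choose $T$, without common components with $S$, so that $h$ is smooth outside $S+T$. As in \S\ref{S:poles}, we obtain a Higgs bundle $(E,\theta)$ with log poles along $S+T$. It is defined outside a subset of $Y$ of codimension at least two.

\begin{prop}\label{P:refined}
For every $k\ge0$, the iterate $\theta^k(\sigma)$ defines a morphism
\[L\longrightarrow E^{n-k,k}\otimes\Sym^{[k]}\cB\]
outside a subset of $Y$ of codimension at least two.
\end{prop}

\begin{proof}
By Proposition \ref{P:poles}, $\theta^k(\sigma)$ has no poles over $V$. By Lemma \ref{L:log}, $\sigma$ is a regular relative logarithmic form over the generic points of $S$. Since $\theta$ has log poles there, $\theta^k(\sigma)$ takes values in $E^{n-k,k}\otimes\Sym^k\Omega_Y(\log S)$.

The sheaf $\cB$ is saturated and the components of $\theta$ commute. It therefore suffices to prove that $\theta_\partial(\sigma)=0$ at a general point of $Y$, for $\partial$ tangent to the fiber of $\mu$.

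Near such a point, $\psi$ is a local analytic isomorphism that identifies the fibers of $\tau$ with those of $\mu$. Choose a frame of $L$ coming from $Y^\sharp$, and let $\Phi$ be a small piece of a fiber. Over $\Phi$, the family of canonical models is constant, and $s$ is a constant section $s_0$.

Let $Z_0$ be a resolution of the cyclic cover defined by $s_0$. The canonical model is klt, so $s_0^{1/m}$ is a holomorphic $n$-form on $Z_0$. Its pullback under the meromorphic map $Z_\Phi\dashrightarrow Z_0$ is a holomorphic form on the total space $Z_\Phi$ that restricts to $\sigma$ on the fibers. Hence $\theta_\partial(\sigma)=0$ along $\Phi$.
\end{proof}

\section{Construction of the refined Viehweg--Zuo sheaf}\label{S:VZ}

\subsection{The kernel of the Higgs field}
The bundle $E$ is the graded bundle of the Deligne extension, with residues in $[0,1)$, of a polarizable variation of Hodge structure. Let $\cK^q$ be the reflexive extension to $Y$ of the kernel of $\theta$ on $E^{n-q,q}$. Then $(\cK^q)^\vee$ is weakly positive; see \cite{Zuo00}, \cite[Theorem 4.8]{PW16} and \cite[\S3.3]{WW}.

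Let $k$ be the largest integer with $\theta^k(\sigma)\ne0$. Proposition \ref{P:refined} gives a nonzero morphism
\begin{equation}\label{E:VZmap}
(\cK^k)^\vee\otimes L\longrightarrow\Sym^{[k]}\cB.
\end{equation}
If $k=0$, then $L^{-1}$ is pseudoeffective. This contradicts \eqref{E:positive}, because $\dim W>0$. So $k\ge1$.

\subsection{Descent to the base of the moduli fibration}
When $\dim W<\dim Y$, the bundle $L$ is not big, and weak positivity does not directly produce sections. We use the following standard fact, for which compare \cite{Nak04}.

\begin{lemma}\label{L:vertical}
Let $\nu:P\to P'$ be a surjective morphism of smooth projective varieties with connected fibers. Let $G$ be a pseudoeffective $\Q$-divisor on $P$ that is $\Q$-linearly trivial on the generic fiber, and let $H'$ be big on $P'$. Then $G+t\nu^*H'\ge_\Q0$ for every rational $t>0$.
\end{lemma}

\begin{proof}
After flattening, we may assume that $P$ is normal, $P'$ is smooth and $\nu$ is equidimensional. Write $G\sim_\Q\nu^*G'+R$, where $R\ge0$ is vertical and omits at least one component of the preimage of each prime divisor of $P'$.

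Choose a semipositive singular metric on $G$. By the maximum principle along the fibers, it descends to a semipositive metric on $G'$ over a dense Zariski open set. Near a general point of each boundary divisor, the local weights of this metric are bounded above. This is seen on a component of the preimage that is not contained in $R$.

The metric thus extends in codimension one, and hence everywhere. So $G'$ is pseudoeffective and $G'+tH'$ is big.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:VZ}]
Choose a dense open set $W_0\subset W$ over which $(Y,S)$ is log smooth. Over $W_0$ we have $\cB=\mu^*\Omega_W$. Put $P'=\PP(\Omega_W)$, with tautological class $\xi'$. Let $p:P\to Y$ be a resolution of the main component of $\PP(\cB)$, unchanged over $W_0$, such that $\nu:P\to P'$ is a morphism. We omit pullbacks of $H$ and $L$ from the notation.

For large $c$, there is an inclusion $\cB\subset\mu^*(\Omega_W\otimes H^c)$. Thus the poles of local sections of $\Sym^{[j]}\cB$ along the $p$-exceptional divisors are bounded linearly in $j$. Adding a large exceptional divisor to the tautological class, we obtain a divisor $\xi$ on $P$ with
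\[p_*\cO_P(j\xi)=\Sym^{[j]}\cB\qquad\text{for all }j\ge0.\]
The class $\xi-\nu^*\xi'$ is represented by a divisor lying over $W\setminus W_0$. Fix an ample class $H'=\xi'+c_1H$ on $P'$. Then
\begin{equation}\label{E:compare}
\xi+c_2H\ge_\Q\nu^*H'
\end{equation}
for some $c_2>0$.

Let $H_Y$ be ample on $Y$. By weak positivity, for each $i>0$ there is a $j>0$ such that $\Sym^{[ij]}((\cK^k)^\vee)\otimes H_Y^j$ is generically generated by global sections. By \eqref{E:VZmap} and multiplication,
\[H^0\bigl(Y,\Sym^{[kij]}\cB\otimes L^{-ij}\otimes H_Y^j\bigr)\ne0.\]
Letting $i\to\infty$, we find that $k\xi-L$ is pseudoeffective. By \eqref{E:positive}, so is $G=k\xi-N\epsilon H$.

The class $G$ is trivial on the generic fiber of $\nu$. Lemma \ref{L:vertical} and \eqref{E:compare} now give
\[(k+t)\xi-(N\epsilon-tc_2)H\ge_\Q0\]
for every rational $t>0$. Take $t<N\epsilon/c_2$ and clear denominators. We obtain a nonzero section of $\Sym^{[a]}\cB\otimes\mu^*H^{-b}$ with $a,b>0$, which is the required inclusion.
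\end{proof}

\end{document}
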